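\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\langle x\rangle}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}

\title{A short proof that the $b$-family of shallow water equations\\ preserves asymptotic expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McOwen and Topalov proved that the $b$-family, which contains the Camassa--Holm and Degasperis--Procesi equations, is locally well-posed in two scales of spaces of functions with asymptotic expansions at $\pm\infty$. Their proof rests on a separately developed theory of groups of asymptotic diffeomorphisms. We give one self-contained proof for both scales, using two elementary lemmas and a first-order ODE. It also covers nonzero limits at infinity in the scale where they had been excluded, and it needs one derivative less.
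\end{abstract}

\section{Introduction}

For $b\in\R$ and $\Lambda=1-\partial_x^2$, consider on the line the problem
\begin{equation}\label{pde}
\mu_t+u\mu_x+b\,u_x\mu=0,\qquad \mu=\Lambda u,\qquad u(0)=u_0 .
\end{equation}
The equation is understood in distributions, with $u\mu_x=(u\mu)_x-u_x\mu$.

Fix an integer $N\ge0$ and $\theta\in\{0,1\}$, and put
\[
\x=\sqrt{1+x^2},\qquad s=\frac1{\x},\qquad c=\frac x{\x},\qquad \omega_k=\x^{N+\theta k}.
\]
For integers $m\ge1$ and $n\ge0$, let $W^m$ be the space of $f\in H^m_{\loc}(\R)$ for which $\|f\|_{W^m}^2=\sum_{k=0}^m\|\omega_kf^{(k)}\|_{L^2}^2$ is finite. Let $X^m_n$ be the Banach space of functions
\begin{equation}\label{expansion}
u=\sum_{k=n}^N(a_k+b_kc)s^k+f,\quad f\in W^m,\qquad
\|u\|=\sum_{k=n}^N(|a_k|+|b_k|)+\|f\|_{W^m}.
\end{equation}
The sums are empty if $n>N$. We call the real numbers $a_k,b_k$ the \emph{coefficients of order $k$}. In the notation of \cite{MT1}, $X^m_n$ is $\mathcal A^m_{n,N}$ if $\theta=1$ and $\mathbb A^m_{n,N}$ if $\theta=0$.

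\begin{theorem}
Let $b\in\R$, $\theta\in\{0,1\}$, $m\ge2$, $N\ge0$, $n\ge0$ and $R>0$. There is $T>0$ such that, for every $u_0\in X^m_n$ with $\|u_0\|\le R$, problem \eqref{pde} has a unique solution
\[
u\in C([0,T],X^m_n)\cap C^1([0,T],X^{m-1}_n).
\]
The map $u_0\mapsto u$ from this ball into this space is continuous. The coefficients of $u(t)$ of order $k$, $n\le k\le\min\{2n,N\}$, do not depend on $t$.
\end{theorem}

\paragraph{Previous results.}
McOwen and Topalov \cite[Theorems 1.1 and 1.2]{MT1} proved the theorem for $m\ge3$, assuming $n\ge1$ when $\theta=1$. They remarked that their method allows lower regularity. For $b=2$, the spaces $H^3$ and $W^3$ with $N=\theta=1$, which have no asymptotic terms, had been treated by Constantin and Escher \cite{CE} and Constantin \cite{Con}. Related results for $b=2$ include persistence of weighted bounds \cite{Bra}, conservative solutions with nonzero limits \cite{GHR}, and Lagrangian constructions in $H^1\cap C^1$ \cite{LP} and $H^1\cap W^{1,\infty}$ \cite{LPS}. These do not give well-posedness in the spaces $X^m_n$, and the only proof of that known to us is the one in \cite{MT1}.

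That proof writes \eqref{pde} as a second-order ODE on a group of asymptotic diffeomorphisms. It takes the continuity and $C^1$ properties of composition and inversion from the companion paper \cite{MT2}. It also needs a theorem on flows in the group, a bijection between Eulerian and Lagrangian solutions, an analytic functional calculus built on exterior domains, and the inverse function theorem. The two scales are analysed separately.

\paragraph{What is new.}
The proof below needs none of these tools and treats both scales at once. It also proves the cases $(\theta,n)=(1,0)$ and $m=2$. The savings come from four points.
\begin{enumerate}
\item We identify the range of $\Lambda$ on $X^m_0$ as a sum of three spaces (Lemma~\ref{spaces}). Inverting $\Lambda$ on this sum costs no decay. In \cite{MT1} it costs two powers of $x$ when $\theta=1$, which is the source of the condition $n\ge1$.
\item The group theory is replaced by Lemma~\ref{change}, which comes down to a change of variables in $L^2$ and the inversion of a finite matrix close to the identity.
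\item Transport of $\mu$ gives a first-order ODE for the flow, whose right side is smooth by the Neumann series.
\item Uniqueness and all statements involving $n$ are read off from the Eulerian equation. We never have to lift a given solution to a flow in an asymptotic space.
\end{enumerate}
The third point is the particle-trajectory method of fluid mechanics \cite{Ebin,MB}, used for equations of Camassa--Holm type in \cite{Cam,BPV}. Conjugating derivatives by the flow goes back to Ebin and Marsden \cite{EM}. Versions of the elementary identities \eqref{Gp} and \eqref{sc} appear in \cite{MT1}.

We use without proof only basic calculus in Sobolev and Banach spaces, including the embedding $H^1(\R)\subset C_b(\R)$, the inequalities of Young and Gronwall, and the Picard--Lindel\"of theorem.

\section{The spaces}

Let $\PP$ be the algebra of polynomials in $s$ and $c$. Since
\[
c^2=1-s^2,\qquad s'=-cs^2,\qquad c'=s^3,
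\]
it is spanned by the functions $s^k$ and $cs^k$, $k\geq0$, and $\partial_x(s^k\PP)\subset s^{k+1}\PP$. Hence $p^{(k)}=O(\x^{-k})$ for $p\in\PP$, and $s^{N+1}\PP\subset W^m$ for every $m$. Let $P\subset\PP$ be the finite-dimensional span of $s^k,cs^k$, $0\le k\le N$.

Write $L^2_\gamma=\{g:\x^\gamma g\in L^2\}$. For $u$ as in \eqref{expansion} and $0\le k\le N$,
\begin{equation}\label{test}
u\in L^2_k\quad\Longrightarrow\quad\text{all coefficients of $u$ of order $\le k$ vanish.}
\end{equation}
Indeed, $f\in L^2_k$. If $j\le k$ were the least order with $(a_j,b_j)\ne(0,0)$, then $\x^j(u-f)$ would tend to $a_j\pm b_j$ at $\pm\infty$. One of these limits is nonzero, so $u-f\notin L^2_k$. In particular, $u$ determines its coefficients.

From now on fix $m\ge2$. For $0\le j\le m$ let
\[
V_j=\{f\in H^{m-j}_{\loc}:\ \omega_{j+k}f^{(k)}\in L^2\ \text{ for } 0\le k\le m-j\},
\]
with the natural norm. Thus $V_0=W^m$. Define
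\[
X=X^m_0=P\oplus V_0,\qquad Y=X+V_1,\qquad Z=X+V_1+V_2 .
\]
The sums $Y$ and $Z$ are Banach spaces under the usual norm, the infimum over all decompositions of the sum of the norms of the parts. We have $\PP\subset X$, and continuous inclusions $X\subset C^1_b$ and $Y\subset X^{m-1}_0\subset C_b$. The derivative is bounded as a map
\begin{equation}\label{chain}
X\to Y,\qquad Y\to Z,\qquad V_j\to V_{j+1}\quad(0\le j<m).
\end{equation}

Let $G=\frac12e^{-|x|}$, so that $G''=G-\delta_0$. The measures $G,G',G''$ decay exponentially, and $\x\le2\langle y\rangle\langle x-y\rangle$. By Young's inequality,
\begin{equation}\label{young}
\text{convolution with $G$, $G'$ or $G''$ is bounded on $L^\infty$ and on every $L^2_\gamma$, $\gamma\ge0$.}
\end{equation}

\begin{lemma}\label{spaces}
\textup{(a)} Multiplication is bounded $X\times X\to X$, $Y\times Y\to Y$, $Y\times Z\to Z$, and $Y\times V_j\to V_j$ for $1\le j\le m$.

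\textup{(b)} $\Lambda:X\to Z$ is an isomorphism, with inverse $g\mapsto G*g$.
\end{lemma}

\begin{proof}
(a) We have $P\cdot P\subset\PP\subset X$. Each $p\in P$ is a bounded multiplier of every $V_j$, because $p^{(k)}=O(\x^{-k})$. It remains to show that multiplication $V_i\times V_j\to V_j$ is bounded when $i\le j$ and $i<m$. For $f\in V_i$ and $g\in V_j$, the Leibniz rule reduces this to $L^2$ bounds for
\[
\omega_{j+k+l}\,|f^{(k)}g^{(l)}|\le|\omega_{i+k}f^{(k)}|\cdot|\omega_{j+l}\,g^{(l)}|,\qquad j+k+l\le m .
\]
Both factors on the right are controlled in $L^2$. The first is controlled in $H^1\subset L^\infty$ if $i+k<m$, and the second is if $j+l<m$. One of these conditions holds, since $j+l=m$ forces $k=0$.

(b) The operator is bounded by \eqref{chain}. Since $\Lambda G=\delta_0$, it suffices to show that convolution with $G$ is bounded $Z\to X$. Let $f\in V_j$ with $j\le2$, let $0\le k\le m$, and put $i=\min\{j,k\}$. Then
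\[
(G*f)^{(k)}=G^{(i)}*f^{(k-i)},\qquad \|\omega_kf^{(k-i)}\|_{L^2}\le\|f\|_{V_j}.
\]
By \eqref{young}, convolution with $G$ is therefore bounded $V_j\to V_0$. For $p\in P$, iterating $G*p=p+G*p''$ gives
\begin{equation}\label{Gp}
G*p=p+p''+\dots+p^{(2N)}+G*p^{(2N+2)} .
\end{equation}
This lies in $X$, because $p^{(2N+2)}\in s^{N+1}\PP\subset V_0$.
\end{proof}

\section{Changing variables}

By Lemma~\ref{spaces}(a), $X$ and $Y$ are unital Banach algebras, up to equivalent norms. In each of them, for any $\alpha\in\R$, the binomial series shows that $h\mapsto(1+h)^\alpha$ is smooth near $h=0$. Its sum is the pointwise power, since both algebras embed in $C_b$.

For $\xi\in X$ near $0$, put
\[
\varphi=\id+\xi,\qquad D_\xi=(1+\xi')^{-1}\partial_x .
\]
By Lemma~\ref{spaces}(a), $D_\xi$ is bounded between each pair of spaces in \eqref{chain}, and it depends smoothly on $\xi$ in operator norm. We take $\xi$ so small that $|\xi|,|\xi'|\le\frac12$. Then $\varphi$ is a $C^1$ diffeomorphism of $\R$, and the chain rule gives
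\begin{equation}\label{conj}
(g\circ\varphi^{-1})'=(D_\xi g)\circ\varphi^{-1},\qquad g\in H^1_{\loc}.
\end{equation}

\begin{lemma}\label{change}
There is a neighbourhood $U$ of $0$ in $X$ such that $(\xi,v)\mapsto v\circ\varphi^{-1}$ is a continuous map $U\times X\to X$.
\end{lemma}

\begin{proof}
We prove the assertion with $v$ and $v\circ\varphi^{-1}$ first in $L^2_\gamma$, then in $V_0$, and then in $X$.

\emph{In $L^2_\gamma$, $\gamma\ge0$.} The substitution $x=\varphi(y)$ shows that the operators $v\mapsto v\circ\varphi^{-1}$ are bounded uniformly in $\xi$. Also $\|\varphi^{-1}-\tilde\varphi^{-1}\|_\infty\le2\|\xi-\tilde\xi\|_\infty$. So $\xi\mapsto v\circ\varphi^{-1}\in L^2_\gamma$ is continuous when $v$ is continuous with compact support. Such $v$ are dense, and joint continuity follows.

\emph{In $V_0$.} For $0\le j\le m$, \eqref{conj} gives $(v\circ\varphi^{-1})^{(j)}=(D_\xi^jv)\circ\varphi^{-1}$. Here $D^j_\xi v\in V_j\subset L^2_{N+\theta j}$ depends continuously on $(\xi,v)$, so the first case applies.

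\emph{In $X$.} Since $1+(x+\xi)^2=\x^2(1+2cs\xi+s^2\xi^2)$, we have
\begin{equation}\label{sc}
s\circ\varphi=s\rho,\qquad c\circ\varphi=(c+s\xi)\rho,\qquad \rho=(1+2cs\xi+s^2\xi^2)^{-1/2}.
\end{equation}
For small $\xi$ these functions lie in the algebra $X$ and depend continuously on $\xi$. The same is then true of $p\circ\varphi$ for each $p\in P$. Let $\pi:X\to P$ be the projection along $V_0$. The linear map $A_\xi p=\pi(p\circ\varphi)$ of the finite-dimensional space $P$ is continuous in $\xi$, and $A_0=I$. So $A_\xi$ is invertible for small $\xi$. Given $v\in X$, set
\[
p=A_\xi^{-1}\pi v,\qquad f=v-p\circ\varphi .
\]
Then $\pi f=0$, so $f\in V_0$, and both $p$ and $f$ depend continuously on $(\xi,v)$. Since $v\circ\varphi^{-1}=p+f\circ\varphi^{-1}$, the second case finishes the proof.
\end{proof}

\section{Proof of the theorem}

We work in $X=X^m_0$. The index $n$ enters only in Step 4.

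\paragraph{Step 1. The integral form.}
For $u\in X$ put
\[
E(u)=-uu_x-G*\big(b\,uu_x+(3-b)\,u_xu_{xx}\big).
\]
By Lemma~\ref{spaces}, $E$ is a continuous quadratic map $X\to Y\subset X^{m-1}_0$. With $\mu=\Lambda u$, expanding gives
\[
\Lambda E(u)=-(b+1)uu_x+(uu_{xx})_x+(b-1)u_xu_{xx}=-(u\mu)_x+(1-b)u_x\mu .
\]
The operator $\Lambda$ is injective on bounded functions. Hence $u\in C([0,T],X)$ solves \eqref{pde} if and only if
\begin{equation}\label{integral}
u(t)=u_0+\int_0^tE(u(r))\,dr .
\end{equation}
Such a solution therefore lies in $C^1([0,T],X^{m-1}_0)$, with $u_t=E(u)$. Moreover, if solutions converge in $C([0,T],X)$, then they also converge in $C^1([0,T],X^{m-1}_0)$.

\paragraph{Step 2. Existence and continuous dependence.}
The operator $1-D_\xi^2:X\to Z$ depends smoothly on $\xi$, and at $\xi=0$ it is the isomorphism $\Lambda$. By the Neumann series, it has an inverse depending smoothly on $\xi$ near $0$. Hence
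\[
F(\xi)v=(1-D_\xi^2)^{-1}\big[(1+\xi')^{-b}\Lambda v\big]
\]
defines a bounded operator $F(\xi)$ on $X$, smooth in $\xi$ near $0$, with $F(0)=I$. Choose a closed ball $B=\{\|\xi\|\le\varepsilon\}\subset U$ on which $F$ is Lipschitz and $\|F(\xi)\|\le2$. Set $T=\varepsilon/(2R)$. For $\|u_0\|\le R$, the Picard--Lindel\"of theorem gives a solution $\xi\in C^1([0,T],X)$, with values in $B$, of
\begin{equation}\label{ode}
\dot\xi=F(\xi)u_0,\qquad \xi(0)=0 .
\end{equation}
By Gronwall's inequality, $\xi(t)$ and $\dot\xi(t)$ are jointly continuous in $(t,u_0)$. Define
\[
u(t)=\dot\xi(t)\circ\varphi(t)^{-1},\qquad\varphi(t)=\id+\xi(t).
\]
Then $u(0)=u_0$, and by Lemma~\ref{change} the map $(t,u_0)\mapsto u(t)\in X$ is continuous. As $[0,T]$ is compact, $u_0\mapsto u\in C([0,T],X)$ is continuous.

We check that $u$ solves \eqref{pde}. Put $\mu=\Lambda u$ and $\mu_0=\Lambda u_0$. By \eqref{conj} and \eqref{ode},
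\[
\mu\circ\varphi=(1-D_\xi^2)\dot\xi=\varphi_x^{-b}\mu_0 .
\]
Since $\xi\in C^1([0,T],C^1_b)$, we have $\partial_t\varphi=u\circ\varphi$ and $\partial_t\varphi_x=(u_x\circ\varphi)\varphi_x$. For $\psi\in C_c^\infty(\R)$, we change variables, differentiate under the integral and change back:
\begin{align*}
\frac d{dt}\int\mu\psi\,dx
&=\frac d{dt}\int\mu_0\,\varphi_x^{1-b}\,(\psi\circ\varphi)\,dx\\
&=\int\mu_0\,\varphi_x^{1-b}\,\big[u\psi'+(1-b)u_x\psi\big]\circ\varphi\,dx
=\int\mu\,\big[u\psi'+(1-b)u_x\psi\big]\,dx .
\end{align*}
The differentiation is allowed because $\mu_0\in L^2_{\loc}$ and the functions $\psi\circ\varphi$ are supported in a fixed compact set. Thus $\mu_t=-(u\mu)_x+(1-b)u_x\mu$, which is \eqref{pde}. Step~1 now gives regularity and continuous dependence in $C^1([0,T],X^{m-1}_0)$.

\paragraph{Step 3. Uniqueness.}
Let $u,\tilde u\in C([0,T],X)$ solve \eqref{pde} with the same data, and put $w=u-\tilde u$ and $\sigma=(u+\tilde u)/2$. Then
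\[
uu_x-\tilde u\tilde u_x=(\sigma w)_x,\qquad
u_xu_{xx}-\tilde u_x\tilde u_{xx}=(\sigma_xw_x)_x=(\sigma_xw)_{xx}-(\sigma_{xx}w)_x .
\]
By Step 1, $w\in C^1([0,T]\times\R)$ and
\[
w_t+\sigma w_x=-\sigma_xw-b\,G'*(\sigma w)-(3-b)\big[G''*(\sigma_xw)-G'*(\sigma_{xx}w)\big].
\]
Uniformly in $t$, the functions $\sigma$ and $\sigma_x$ are bounded in $L^\infty$, and $\sigma_{xx}$ is bounded in $L^2$. Using \eqref{young}, and $G'\in L^2$ for the last term, we bound the right side in absolute value by $C\|w(t)\|_\infty$. Integrating along the characteristics of the bounded Lipschitz field $\sigma$ gives $\|w(t)\|_\infty\le C\int_0^t\|w(r)\|_\infty\,dr$. Hence $w=0$.

\paragraph{Step 4. The coefficients.}
Let $u$ be the solution and let $0\le k\le N$. We claim:
\begin{quote}
\emph{If the coefficients of $u(t)$ of order $<k$ vanish for all $t$, then those of order $\le\min\{2k,N\}$ are constant in $t$.}
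\end{quote}
Indeed, in that case $u(t)\in s^k\PP+V_0$. So $u$ and $u_x$ are $O(\x^{-k})$, while $u_x$ and $u_{xx}$ lie in $L^2_k$. Therefore $uu_x$ and $u_xu_{xx}$ lie in $L^2_{2k}$, and \eqref{young} gives $u_t=E(u)\in L^2_{2k}$. By \eqref{test}, the coefficients of $u_t\in X^{m-1}_0$ of order $\le\min\{2k,N\}$ vanish. They are the time derivatives of those of $u$, because coefficients are bounded linear functionals on $X^{m-1}_0$. This proves the claim.

Now let $u_0\in X^m_n$. The hypothesis of the claim is empty for $k=0$. If it holds for some $k\le N$ with $k<n$, then the coefficients of order $k$ are constant, hence zero, and so it holds for $k+1$. By induction, $u(t)\in X^m_n$ for all $t$. If $n\le N$, the claim with $k=n$ gives the stated conservation laws. Finally, $X^m_n$ and $X^{m-1}_n$ are closed subspaces of $X^m_0$ and $X^{m-1}_0$ with the induced norms, so Steps 1--3 give all the other assertions of the theorem. \qed

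\end{document}
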